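# Continuous Opinion Dynamics and the 1/2d Rule: A Sharp Lower Bound on the Number of Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model in which randomly paired agents bring their opinions closer whenever these differ by less than a threshold $d$. Simulations suggest that about $1/(2d)$ clusters form. We prove that, in the limit of a large and completely mixed population, every point of the opinion interval lies within distance $d$ of a final cluster of positive mass. There are therefore at least $\lceil 1/(2d)\rceil$ clusters, for every convergence parameter and every initial density of full support. The bound is optimal, and for uniform initial opinions consensus occurs exactly when $d\ge 1/2$. Under an explicit stability condition, the result extends to the final state of large finite populations.

## 1 Introduction

Bounded confidence models describe agents who listen only to opinions close to their own. In the version of Deffuant *et al.* (2000) and Weisbuch *et al.* (2001), opinions lie in $[0,1]$, agents meet in pairs, and they compromise when their disagreement is below a threshold $d$. The simulations of these authors show consensus for $d>0.3$ and, in general, a number of clusters close to the integer part of $1/(2d)$. This is known as the "1/2d rule".

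On the numerical side, Ben-Naim *et al.* (2003) integrated the rate equation for an infinite population. They found that large clusters alternate with very small ones, the first of which appear at $d=1/2$. They explained these heuristically as agents left behind when a large cluster contracts. Fortunato (2004) observed the consensus threshold $1/2$ on several networks, and Dubovskaya *et al.* (2022) estimated cluster positions by linear stability analysis.

Rigorous results are of three kinds:

- Opinions converge to clusters separated by at least $d$, both in finite populations and in the rate equation (Lorenz 2005, Como and Fagnani 2011, Gómez-Serrano *et al.* 2012). The last paper bounds the number of clusters *from above* by $\lceil 1/d\rceil$ and gives sufficient conditions for consensus. It leaves open the exchange of the limits of large time and large population.
- When agents sit on the integer line, the consensus threshold is $1/2$ (Lanchier 2012, Häggström 2012).
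- For Hegselmann–Krause dynamics, where agents average over all close opinions, the analogue of the rule is the "2R conjecture" (Blondel *et al.* 2007). Blondel *et al.* (2010) bound the distances between clusters from below. A preprint of Dey *et al.* (2025) addresses the expected distance for stationary configurations on the whole real line.

None of these results prevents a completely mixed population of pairwise interacting agents from reaching consensus at an arbitrarily small threshold. To our knowledge, no lower bound on its number of clusters that grows as $d\to0$ has been proved. This paper shows that $1/(2d)$ itself is such a bound. It proceeds as follows:

- Section 2 gives the model and the results.
- Sections 3 and 4 bound the distance between neighbouring clusters from below and from above.
- Section 5 treats finite populations and optimality.

## 2 The basic case: complete mixing with a fixed threshold

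### 2.1 The model

The opinions of $N$ agents are drawn independently from a law $\rho_0$ which has a density and whose support is $[0,1]$. At each step a pair is chosen uniformly. If its opinions $x\le y$ satisfy $y-x<d$, they become

$$x'=x+\mu(y-x),\qquad y'=y-\mu(y-x),$$

where $0<\mu\le 1/2$. We write $\lambda=\mu(1-\mu)$ and $\Delta f(x,y)=f(x')+f(y')-f(x)-f(y)$.

We use three results of Gómez-Serrano *et al.* (2012).

- For fixed $N$, the opinions converge almost surely to clusters at least $d$ apart.
- As $N\to\infty$, the empirical distribution after $\lfloor Nt/2\rfloor$ steps converges in probability to a law $\rho_t$ with a density. This law is the unique solution of
$$\frac{d}{dt}\int f\,d\rho_t=\iint_{0<y-x<d}\Delta f(x,y)\,\rho_t(dx)\rho_t(dy)\tag{1}$$
for all bounded measurable $f$.
- As $t\to\infty$, $\rho_t$ converges weakly to $\rho_\infty=\sum_{i=1}^K m_i\delta_{c_i}$, with $m_i>0$ and $c_{i+1}-c_i\ge d$.

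### 2.2 Results

**Theorem 1.** *For all $d$, $\mu$ and $\rho_0$ as above, $c_1\le d$, $c_K\ge 1-d$, and*

$$d\left(1+\frac{2\lambda\, m_im_{i+1}}{(m_i+m_{i+1})^2}\right)\le c_{i+1}-c_i\le 2d .$$

*In particular $K\ge\lceil 1/(2d)\rceil$.*

The theorem has two complements.

- **The bound is optimal.** Whenever $1/(2d)$ is not an integer, some admissible $\rho_0$ gives $K=\lceil 1/(2d)\rceil$ (Section 5).
- **For uniform $\rho_0$, $K=1$ if and only if $d\ge1/2$.** The theorem excludes consensus for $d<1/2$, so the large cluster seen for $0.3<d<0.5$ is never alone. For $d\ge 1/2$ we have $K\le 2$. Two clusters would be symmetric about $1/2$ and more than $1/2$ apart. This is impossible because $\int|x-\frac12|\,d\rho_t$ starts at $1/4$ and cannot increase. Gómez-Serrano *et al.* already give a sufficient condition of this kind; the new part is necessity.

Call a configuration $\sum m_i\delta_{c_i}$ *robust* if $c_1<d$, $c_K>1-d$, and each gap $g=c_{i+1}-c_i$ lies in $(d,2d)$ and satisfies

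$$\text{(a)}\quad g>d\,(1+\sqrt{1-2\lambda})\qquad\text{or}\qquad\text{(b)}\quad \frac{\min(m_i,m_{i+1})}{\max(m_i,m_{i+1})}<2\lambda\Big(1-\frac dg\Big)^2 .$$

**Theorem 2.** *Suppose $\rho_\infty$ is robust. With probability tending to one as $N\to\infty$, the final state of the $N$ agents has exactly $K$ clusters. Their positions and relative sizes converge in probability to the $c_i$ and $m_i$.*

### 2.3 Elementary facts

From now on opinions are measured in units of $d$, so the threshold is 1. Each agent interacts at rate at most 1, whence $\rho_t\ge e^{-t}\rho_0$.

For convex $f$ we have $\Delta f\le0$. For $f(x)=x^2$ we have $\Delta f=-2\lambda(y-x)^2$, so the dissipation

$$D(t)=\iint_{0<y-x<1}(y-x)^2\,\rho_t(dx)\rho_t(dy)$$

is integrable on $[0,\infty)$.

For $f(x)=(x-c)_+$, $\Delta f$ vanishes unless $x<c<y$, and then

$$-\Delta f=\min\{c-x,\;y-c,\;\mu(y-x)\}\ \ge\ 2\mu\min\{c-x,\;y-c\}.\tag{2}$$

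We call this the *flux* across $c$.

## 3 Minimal distance between clusters

The idea that agents lying between two clusters force a mass-dependent separation comes from Blondel *et al.* (2010). Here it can be implemented with one test function.

Let neighbouring clusters of masses $m,m'$ sit at $0$ and $g$. We may assume $1\le g<2$. Put $h(x)=x(g-x)$ and $f=(h-\kappa)_+$, with $\kappa>g-1$. The support of $f$ is a compact subset of $(g-1,1)$, so its points are within reach of these two clusters and of no other.

If $f(x)>0$, the bound $f\ge h-\kappa$ gives

$$m\,\Delta f(0,x)+m'\Delta f(x,g)\ge 2\lambda\big[mx^2+m'(g-x)^2\big]-\kappa(m+m')\ge \frac{2\lambda g^2mm'}{m+m'}-\kappa(m+m').$$

Suppose $g-1<2\lambda g^2mm'/(m+m')^2$. We can then choose $\kappa$ so that the right side is a positive constant $\gamma$, and $f$ is not identically zero.

In (1), pairs on which $f$ vanishes contribute nonnegatively. Partners away from the two clusters have mass tending to zero. Hence at late times

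$$\frac d{dt}\int f\,d\rho_t\ge\frac\gamma2\,\rho_t(f>0)\ge0 .$$

But $\int f\,d\rho_t$ is positive and tends to zero. This contradiction proves the lower bound on gaps in Theorem 1. In particular, all gaps are strictly larger than 1.

## 4 Maximal distance between clusters

The remaining claims of Theorem 1 say that no point $z$ of the initial support is at distance greater than 1 from all clusters. We assume that such a $z$ exists and derive a contradiction.

Agents near $z$ need not stay there. A group of vanishing mass could sit at the limit of a cluster's reach, attract them all, and be absorbed in turn. We exclude this in three stages:

- Such a group must live so long that it passes through quiet times (Section 4.2).
- At a quiet time it must be very close to the cluster's reach, or it would never be absorbed (Section 4.4).
- Each absorbed agent displaces members of the cluster, which then absorb further agents. At so short a distance, this chain reaction could not have died down before the quiet time (Sections 4.5–4.7).

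### 4.1 Holes and captures

After a reflection and a translation, the nearest cluster to the left of $z$ is at $0$ and has mass $M$. Let $b$ be the position of the next cluster. If there is none, take $b$ so large that the support lies to the left of $1+(b-2)/3$. In both cases $1<z<b-1$.

Fix a smooth function $\omega$ with values in $[0,1]$, equal to 1 to the left of $1+(b-2)/3$, and such that $\omega(y)+\omega(b-y)=1$.

For small $\varepsilon>0$, the *hole* is $I=[1-\varepsilon,\,b-1+\varepsilon]$. Agents on either side of it are *left* and *right* agents. With $a=\min(b-2,\mu/2)$, put

$$m(t)=\rho_t([a,b-a]),\qquad r_0(t)=\rho_t((\varepsilon,1-\varepsilon)),\qquad r(t)=r_0(t)+\rho_t((b-1+\varepsilon,b-\varepsilon)).$$

Then $m(t)\to0$. The agents counted in $r$ can meet most of a cluster at a distance of at least $\varepsilon/2$. So $r\le C_\varepsilon D$ at late times, and $r$ is integrable.

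A *left capture* is an interaction between a left agent $x$ and a hole agent $y$; necessarily $x>-\varepsilon$. It is *regular* if $x\le\varepsilon$. In that case $y<1+\varepsilon$, and the new opinions are within $\varepsilon$ of $\mu$ and $1-\mu$. Right captures are defined symmetrically.

All other captures, and all interactions between a left and a right agent, are called *irregular*. For small $\varepsilon$, the update rule gives the following.

- Regular captures occur at rate at most $2D$.
- Irregular interactions occur at rate at most $rm$. Those involving a left agent occur at rate at most $r_0m$.
- An irregular interaction can place an agent in $[1-\varepsilon,1+\varepsilon]$ only if it involves a left agent with $x>a$.

### 4.2 Quiet times

To select the times, fix a small value $\varepsilon=\varepsilon_0$ and let

$$G(t)=\int\min\{x-3\varepsilon_0,\;1-4\varepsilon_0,\;b-3\varepsilon_0-x\}_+\,\rho_t(dx).$$

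Then $m/C\le G\le\rho_t(I)+r$. The integrand is constant on the hole and convex on each side of it, and regular captures do not increase its total. Therefore $G'\le CrG$ and $|G'|\le CD$. In particular $G(t')\le2G(t)$ for all late $t\le t'$.

Agents near $z$ interact at rate at most $m+r$. With $\tau(t)=\int_0^tm$, this gives $G(t)\ge e^{-\tau(t)-C}$. Since $G\to0$, we have $\tau\to\infty$.

Starting from a late time, define

$$T_{k+1}=T_k+C_0\log\frac1{G(T_k)},\qquad C_0=\frac{8}{\lambda\min_i m_i}.$$

Then $\tau(T_{k+1})+C\le(\tau(T_k)+C)\,(1+C'G(T_k))$, so $\sum_kG(T_k)=\infty$. As $D$ is integrable, along a subsequence

$$\int_{T_k}^{T_{k+1}}D=o(G(T_k)).$$

Choose $t_*\in[T_{k+1}-1,T_{k+1}]$ with $D(t_*)=o(G(T_k))$. Then $\rho_{t_*}(I)\ge(1-o(1))G(T_k)$. Passing to a further subsequence, and exchanging the two ends of the hole if necessary, we obtain

$$\delta:=\int_I\omega\,d\rho_{t_*}\ge G(T_k)/3,\qquad m(t)\le C\delta\quad\text{for all }t\ge T_k.\tag{3}$$

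At $t_*$ the cluster is much narrower than $\delta$. To see this, let $\nu_t$ be the normalised restriction of $\rho_t$ to $[-\frac14,\frac14]$, and let $M_t\to M$ be the mass of this interval. An interaction that affects the interval and is not internal to it either involves an agent with $\frac14<|x|\le\frac34$, or spans a distance of at least $\frac12$. Hence, in total variation,

$$\nu_t'=M_t(\mathcal T\nu_t-\nu_t)+O(D),$$

where $\mathcal T\nu$ is the law of $(1-\mu)X+\mu X'$ for independent $X,X'$ of law $\nu$.

Coupling $X$ and $X'$ separately shows that $\mathcal T$ does not increase the Wasserstein distance $W_1$, an argument in the manner of Tanaka (1978). By Duhamel's formula, on $[T_k,T_{k+1}]$ the law $\nu_t$ stays within $o(\delta)$ of the solution without error term started from $\nu_{T_k}$. That solution has a constant mean $s$, which tends to $0$ with $k$. Its variance decays at rate $2\lambda M_t\ge\lambda M$. By the choice of $C_0$,

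$$\int_{|x|\le1/4}|x-s|\,\rho_t(dx)=o(\delta)\quad\text{on the second half of }[T_k,T_{k+1}].\tag{4}$$

### 4.3 Scaling

The numbers $t_*,\delta,s$ depend on $k$ only. We now let $\varepsilon<\varepsilon_0$ vary, with these conventions.

- Statements hold for $\varepsilon$ small and then $k$ large, uniformly in the times and levels considered.
- $o(1)$ refers to $k\to\infty$ at fixed $\varepsilon$.
- $\mathfrak o$ denotes any quantity with $\lim_{\varepsilon\to0}\limsup_k|\mathfrak o|=0$.
- Constants do not depend on $k$. They depend on $\varepsilon$, or on a later parameter $\zeta$, only when a subscript says so.
- Time derivatives are understood almost everywhere.

Put $\alpha=\delta/M$. This is about the distance the cluster moves when it absorbs a mass $\delta$ from distance 1. The *level* of a left agent $x$ is $(x-s)/\alpha$, and that of a hole agent $y$ is $(y-1-s)/\alpha$. A left agent can thus capture exactly the hole agents of lower level.

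Let $B_t$ be the distribution of the levels of hole agents, with masses divided by $\delta$. Write $\langle B_t,\cdot\rangle$ for integration against it. For a level $v$, set $c=s+v\alpha$ and

$$p_t(v)=\rho_t((c,1-\varepsilon)),\qquad P_t(v)=\frac1\delta\int_{x<1-\varepsilon}(x-c)_+\,\rho_t(dx)=\frac1M\int_v^\infty p_t(u)\,du .$$

A hole agent of level $v$ is captured from the left at rate $p_t(v)$. The total rate of left captures is $\delta j$, where $j=\langle B_t,p_t\rangle$. On bounded sets of levels, $p_t\le M+o(1)$.

Let $\delta\,\Phi_t(v)$ be the total flux across $c$ per unit time due to pairs of left agents. For $|c|\le\varepsilon$, each regular left capture adds $1+O(\varepsilon)$ to the sum of $(x-c)_+$ over left agents. So

$$\partial_tP_t(v)=-\Phi_t(v)+(1+O(\varepsilon))\,j+O(r_0m/\delta).\tag{5}$$

For $c=a/2$ the same holds with $O(1)$ in place of $1+O(\varepsilon)$.

By (2), the flux across $\varepsilon/2$ is at least $r_0/C_\varepsilon$, and the flux across $a/2$ is at least $\rho_t((a,1-\varepsilon))/C$. Integrate (5) at these two points and use $m=o(1)$. On any late interval $[t,t']$ for which $P_t(v)+\int_t^{t'}j\le2$ at some bounded level $v$, we get

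$$\int_t^{t'}r_0\le C_\varepsilon\delta,\qquad \int_t^{t'}r_0m=o(\delta),\qquad\int_t^{t'}\rho_u((a,1-\varepsilon))\,du\le C\delta.\tag{6}$$

At the quiet time, with $v_-=\max(-v,0)$,

$$P_{t_*}(v)=v_-+o(1)\ \text{ for bounded }v,\qquad\langle B_{t_*},\omega\rangle=1+o(1),\qquad\langle B_{t_*},v_-\rangle=\mathfrak o.\tag{7}$$

The first two statements follow from (3), (4) and $r(t_*)=o(\delta)$. For the third, let $Y=\int_I(1+s-\varepsilon\delta-y)_+\,\rho_t(dy)$. Interactions within the hole do not increase $Y$. While (4) holds, the agents contributing to $Y$ are captured at rate at least $M/2$. Thus $Y'\le-MY/2+Crm$, which gives $Y(t_*)=o(\delta^2)$ and proves the claim.

### 4.4 After a quiet time

We show that the mean level of the hole agents is at most 1, in the following sense:

$$\langle B_{t_*},\,\omega\min(v_+,2)\rangle\le1+\mathfrak o.\tag{8}$$

By (3), the irregular interactions after $t_*$ have total mass $o(\delta)$. Let $D_I$ be the part of $D$ due to pairs of hole agents.

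The function $h(y)=(y-1-\varepsilon)(b-1-\varepsilon-y)$ is at least $-C\varepsilon$ on $I$. It is negative at every agent removed by a regular capture. So the derivative of $\int_Ih\,d\rho_t$ is at least $2\lambda D_I-Crm$. Since the hole empties,

$$\int_{t_*}^\infty D_I\le\mathfrak o\,\delta .$$

The derivative of $\int_I\omega\,d\rho_t$ is at most $-\delta j+CD_I+Crm$. Hence $\int_{t_*}^\infty j\le1+\mathfrak o$. By (5), $P_t(0)\le1+\mathfrak o$ for all $t\ge t_*$.

Fix $0<\zeta\le1/10$. The last bound gives $p_t(1+\zeta)\le M(1+\mathfrak o)/(1+\zeta)$. So a mass of at least $M\zeta/2$ lies between the opinion $-\varepsilon$ and the level $1+\zeta$. By (2), $p_t(1+3\zeta)\le C_\zeta\Phi_t(1+2\zeta)$, and (5) yields

$$\int_{t_*}^\infty p_t(1+3\zeta)\,dt\le C_\zeta .$$

Now let $H=\langle B_t,f\rangle$, where $f=\omega\cdot(\min(v,2)-1-3\zeta)$. Its derivative has the following contributions.

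- Interactions within the hole give at least $-CD_I/\delta$, because $f(y)-Cy^2$ is concave.
- Removal by left captures gives $-\langle B_t,p_tf\rangle\ge-p_t(1+3\zeta)H$. Indeed $p_t$ is non-increasing, and $f$ changes from negative to nonnegative at level $1+3\zeta$.
- Agents placed in the hole with $f<0$ have $f\ge-C\varepsilon/\alpha$. By (3) and (6) their total mass is at most $C\delta^2$, so they cost at most $C\varepsilon$ in all.
- Regular right captures remove agents with $f=0$. Irregular right captures cost $o(1)$ in all.

Thus $H'\ge-p_t(1+3\zeta)H$, up to an error whose time integral is $\mathfrak o$. Since $H(t)\to0$, we get $H(t_*)\le\mathfrak o$. As $\zeta$ is arbitrary, (8) follows from (7).

### 4.5 Before a quiet time

Put $L=1/\varepsilon$ and $J(t)=\int_t^{t_*}j$. Let $t_0$ be the last time before $t_*$ at which $J(t)+P_t(L)=1/10$. Left captures occur at a positive rate at all times, and $\delta\to0$. So $t_0$ exists and tends to infinity with $k$.

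From now on $t_0\le t\le t_*$. By (6), irregular interactions involving a left agent have total mass $o(\delta)$ in this period. By (5) and (7),

$$P_t(v)+J(t)=v_-+\int_t^{t_*}\Phi(v)+\mathfrak o\qquad(|v|\le L^3).\tag{9}$$

In particular $P_t(v)\ge v_--1$. Together with $P_t(L)\le1/10$, this gives

$$p_t(L+1)\le M/10,\qquad p_t(-L)\ge M/3,\qquad p_t(-L^3)\ge M-C\varepsilon^2 .$$

We must control the influence of agents on the other side of the cluster. Call an agent *remote* if its opinion lies in $(s+(L+1)\alpha-1,\ s-L^3\alpha]$, and let $\beta(t)$ be the mass of remote agents. By Section 3 there is no cluster in $[-1,0)$, so $\beta\le C\varepsilon^2+o(1)$.

A remote agent can meet every left agent with level in $(-L,L+1]$, and these have mass at least $M/5$. Hence $L^3\beta\le C\Phi_t(-L^3/2)$. By (9) the time integral of this flux is at most $L+1$, so $\int\beta\le C\varepsilon^2$.

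Let $\phi(t)$ be the part of $\Phi_t(L)$ that involves no remote agent. The other part is at most $\beta P_t(L)$. Therefore

$$g(t):=\int_t^{t_*}\phi=J(t)+P_t(L)+\mathfrak o\le\tfrac1{10}+\mathfrak o.\tag{10}$$

For $|v|\le L$, put $w_t(v)=P_t(v)-P_t(L)$, so that $0\le w_t(v)\le2Lp_t(v)/M$.

**Lemma.** *There is a number $e=\mathfrak o$, $e\ge0$, such that the functions*

$$V_t(v)=v+g(t)+e,\qquad U_t(v)=V_t(v)+w_t(v)$$

*satisfy, for $|v|\le L$,*

$$U\ge0,\qquad\partial_tU\ge-pU.\tag{11}$$

*Proof.* The quantity $w_t(v)$ is the integral of a nonnegative weight carried by the left agents above level $v$. Such an agent meets a remote, hole or right agent at rate at most $\beta+m$, and then loses at most its weight. Let $\widetilde\Phi(v)$ be the part of $\Phi(v)$ that involves no remote agent. Then

$$\partial_tU=-\phi+\partial_tw\ge-\widetilde\Phi(v)-(\beta+m)w\ge-\widetilde\Phi(v)-\mathfrak o\,p(v).$$

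In $\widetilde\Phi(v)$, the lower agent of a pair is of one of two kinds.

- It lies to the left of the remote interval. Those within reach of level $v$ have mass $o(1)$, and their flux is at most $(2L+1)\alpha$. They contribute $o(1)\,p(v)$.
- Its level exceeds $-L^3$. Bounding the flux by $c-x$, these agents contribute at most $p(v)$ times the nonnegative quantity
$$(v+L^3)\,\frac{p_t(-L^3)}M-P_t(-L^3)+P_t(v).$$

By (9) and (10), this quantity is at most $v+J+P_t(v)+\mathfrak o=v+g+w+\mathfrak o$. It remains to choose $e$ larger than the sum of the errors. ∎

We extend $U$ by $U(v)=U(-L)$ for $v<-L$, which preserves (11), and by $U=V$ for $v>L$.

### 4.6 Two almost monotone quantities

**The first quantity** measures how strongly captures reproduce themselves. Let $\Psi_0(u)=1/u$ for $u\ge\frac12$ and $\Psi_0(u)=4-4u$ for $u\le\frac12$. Put

$$\Psi=(\Psi_0-\varepsilon)_+,\qquad Z(t)=\langle B_t,\Psi(U_t)\rangle .$$

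The function $\Psi$ is convex, non-increasing and 4-Lipschitz, and it vanishes beyond $L$. It satisfies $\Psi+u\Psi'\ge-\varepsilon$ for $u\ge0$. The derivative of $Z$ has three contributions.

- By (11), the variation of $U$ and removal by left captures together give at most $\varepsilon j$.
- Agents placed in the hole add $o(1)$ in all. Right captures can only lower $Z$.
- Consider two hole agents, the lower of level $v$. If $v\ge-L$, the bound on $w$ gives $\Delta\Psi(U)\le\Delta\Psi(V)+C_\varepsilon p(v)$. If $v<-L$, then $\Delta\Psi(U)\le8\le Cp(v)$. These error terms sum to at most $C_\varepsilon mj=o(1)j$.

Let $S(t)$ be $\delta^{-1}$ times the integral of $-\Delta\Psi(V)$ over interacting hole pairs with both levels at least $-L$. By convexity $S\ge0$. We have shown that

$$Z(t')+\int_t^{t'}S\le Z(t)+\mathfrak o\qquad(t\le t').\tag{12}$$

By (7), $U_{t_*}(v)=v_++\mathfrak o$. Moreover $\Psi_0(u)\ge2-\min(u,2)$ for $u\ge0$. So (8) gives $Z(t_*)\ge1-\mathfrak o$, and by (12), $Z\ge1-\mathfrak o$ throughout.

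**The second quantity** measures the overlap between the cluster and the hole. For $\frac1{10}\le v\le L$, put $\chi=w/U=1-V/U$. Extend it by its value at $\frac1{10}$ to lower levels, and by 0 above $L$. Then $\chi$ is non-increasing in $v$, and $\chi\le C_\varepsilon p$. Let

$$\Pi(t)=\langle B_t,\chi_t\rangle .$$

On $[\frac1{10},L]$, (11) gives $\partial_t\chi-p\chi\ge\phi/U-p$, and $1/U\ge\Psi(U)$.

For $v<\frac1{10}$ the first of these inequalities holds with $U$ evaluated at $\frac1{10}$. At that level $V\le\frac14$ by (10), so $1/U=(1-\chi)/V\ge4-4\chi$. Since $\Psi(U)\le4$, at every level

$$\partial_t\chi-p\chi\ge\phi\,(\Psi(U)-4\chi)-p .$$

A hole agent of level at most $L$ meets hole or right agents at rate $o(1)$, because $b>2$. These interactions cost at most $o(1)\Pi\le o(1)j$. Consequently $\Pi'\ge\phi(Z-4\Pi)-(1+o(1))j$.

Integrate this inequality, using (10) and $\Pi(t_*)=o(1)$:

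$$\Pi(t)+P_t(L)+\int_t^{t_*}\phi\,(Z-1)\le4\int_t^{t_*}\phi\,\Pi+\mathfrak o.\tag{13}$$

**Consequences.** Since $4g\le\frac12$ and $Z\ge1-\mathfrak o$, (13) gives $\Pi(t)=\mathfrak o$ and $P_t(L)=\mathfrak o$ throughout. Hence $g=J+\mathfrak o$ and $J(t_0)=\frac1{10}-\mathfrak o$.

Fix $0<\eta\le\frac1{20}$ and define $t_\eta$ by $J(t_\eta)=\eta$. On $[t_0,t_\eta]$ we have $Z\ge Z(t_\eta)-\mathfrak o$ and $\int\phi\ge\frac1{20}-\mathfrak o$. So (13) at $t=t_0$ forces $Z(t_\eta)\le1+\mathfrak o$. By (12),

$$Z(t_*)=1+\mathfrak o,\qquad\int_{t_\eta}^{t_*}S=\mathfrak o .$$

The inequality $\Psi_0(u)\ge2-u$ is strict on $[0,1)$. So $\omega B_{t_*}$ has mass $\mathfrak o$ below any fixed level smaller than 1. By (8), it then has mass $\mathfrak o$ above any fixed level larger than 1.

Fix again $0<\zeta\le\frac1{10}$. Let $\theta$ decrease smoothly from 1 to 0 between the levels $1+\zeta$ and $1+2\zeta$, and put $q=\langle B_t,\theta\rangle$. Then $q(t_*)\ge1-\mathfrak o$.

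The function $\theta+C_\zeta\Psi(V)$ is convex. So interactions within the hole raise $q$ at rate at most $C_\zeta S+Cmj$, the last term accounting for pairs with a level below $-L$. On $[t_\eta,t_*]$ we therefore have $q'\le-p_t(1+2\zeta)\,q$, up to an error of integral $\mathfrak o$. With $A(t)=\int_t^{t_*}p(1+2\zeta)$, this gives

$$q(t)\ge(1-\mathfrak o)\exp A(t).$$

Since $j\ge p(1+2\zeta)\,q$, it follows that $J\ge(1-\mathfrak o)(\exp A-1)$. Hence

$$A(t_\eta)\le\log(1+\eta)+\mathfrak o.\tag{14}$$

Finally, $\Pi\ge q\,\chi(1+2\zeta)$ shows that $w_t(1+2\zeta)=\mathfrak o$. Thus

$$P_t(1+2\zeta)=\mathfrak o,\qquad p_t(1+3\zeta)=\mathfrak o\qquad(t_\eta\le t\le t_*).\tag{15}$$

### 4.7 Counting the cascade

Inequality (14) limits the time that left agents spend above level $1+2\zeta$. We now show that the captures force them to spend more.

An agent at height $y$ above the cluster is replaced, on meeting it, by two agents at heights $\mu y$ and $(1-\mu)y$. Let $\mathcal N(y)$ be the number of such splittings needed to bring all heights down to at most 1:

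$$\mathcal N(y)=0\quad(y\le1),\qquad\mathcal N(y)=1+\mathcal N(\mu y)+\mathcal N((1-\mu)y)\quad(y>1).$$

This function is non-decreasing. For $y>1$ every final piece exceeds $\mu$, so $\mathcal N(y)\le y/\mu$.

Give a left agent of level $v$ the weight

$$\mathcal N\!\left(\frac{v+\eta+3\zeta}{1+\eta+6\zeta}\right),$$

and let $F(t)$ be the integral of this weight against $\rho_t$. Only levels above $1+3\zeta$ carry weight, and $F=\mathfrak o$ on $[t_\eta,t_*]$ by (15). We list the changes of $F$ over this period.

- **Partners with level in $[-\eta-3\zeta,\,1+3\zeta]$.** They have mass at most $M+o(1)$, and each meeting with a weighted agent costs at most 1. By (14), the total loss is at most $M\log(1+\eta)+\mathfrak o$.
- **Pairs of weighted agents.** They cost at most $\int p(1+3\zeta)F\,dt=\mathfrak o$.
- **Partners below level $-\eta-3\zeta$.** Let $\beta_1$ be the mass of those within reach of level $1+3\zeta$. By (9), $P_t(-\eta-\zeta)\ge\zeta-\mathfrak o$. With (15), this puts a mass of at least $M\zeta/3$ at levels in $(-\eta-\zeta,1+3\zeta]$. So $\beta_1\le C_\zeta\Phi(-\eta-2\zeta)$, and $\int\beta_1\le C_\zeta$ by (9). The loss is at most $\int\beta_1F=\mathfrak o$.
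- **Irregular interactions.** Those involving a left agent have mass $o(\delta)$, and all weights are at most $C/\alpha$. The loss is $o(1)$.
- **Regular left captures.** Their mass is $(\eta-o(1))\delta$. Each removes a weight of at most $C\varepsilon/\alpha$ and creates two agents within $\varepsilon$ of $\mu$ and $1-\mu$. For small $\varepsilon$ these two weigh at least $\mathcal N(1/(\kappa\alpha))-1$, where $\kappa=1+\eta+7\zeta$.

Summing and dividing by $M$, we find $\eta\,\alpha\,\mathcal N(1/(\kappa\alpha))\le\log(1+\eta)+\mathfrak o$. The left side does not depend on $\varepsilon$, and $\zeta$ is arbitrary. Therefore

$$n(\kappa):=\limsup_k\ \alpha\,\mathcal N\!\Big(\frac1{\kappa\alpha}\Big)\le\frac{\log(1+\eta)}\eta\qquad\text{for }\kappa>1+\eta,\ \ 0<\eta\le\tfrac1{20}.\tag{16}$$

In particular $n(\kappa)\le1$ for every $\kappa>1$.

This is incompatible with the conservation of total height. Take $1<\kappa<\kappa'\le\kappa/(1-\mu)$, and split a unit height until all pieces are at most $\kappa\alpha$. Let $\ell=\mathcal N(1/(\kappa\alpha))$ and $\ell'=\mathcal N(1/(\kappa'\alpha))$.

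There are $\ell+1$ final pieces. Exactly $\ell-\ell'$ of the pieces that were split had size in $(\kappa\alpha,\kappa'\alpha]$, and each of these produced two final pieces. Hence

$$1\le\big(\ell+1-2(\ell-\ell')\big)\kappa\alpha+(\ell-\ell')\kappa'\alpha .$$

Letting $k\to\infty$ gives $1\le(\kappa'-\kappa)\,n(\kappa)+(2\kappa-\kappa')\,n(\kappa')$.

Take $\eta=\mu/20$, and let $\kappa\downarrow1$ and $\kappa'\downarrow1+\eta$. By (16),

$$1\le\eta+(1-\eta)\frac{\log(1+\eta)}\eta<1 .$$

So the point $z$ cannot exist. In the original units, the intervals $[c_i-d,c_i+d]$ cover $[0,1]$. This completes the proof of Theorem 1. ∎

## 5 Finite populations

### 5.1 A Lyapunov function

Take a robust configuration, again with threshold 1. We construct a continuous function $f$ that vanishes at the clusters, is convex near each of them, and is at least the squared distance to the nearest one. At every other point $x$ of the opinion interval it will satisfy

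$$\sum_{i:\,|x-c_i|<1}m_i\,\Delta f(x,c_i)<0,\tag{17}$$

also when clusters at distance exactly 1 are included in the sum.

Beyond the extreme clusters, let $f$ be the squared distance to the nearest cluster. Between clusters at $0$ and $g$ there are two cases.

- **Case (a).** Take $f=\min\{x^2,(g-x)^2\}$. For $0<x\le1$ we have $f(x)\ge(g-1)^2x^2$. So $\Delta f(0,x)\le[1-2\lambda-(g-1)^2]x^2<0$. The cluster at $g$ is treated symmetrically.
- **Case (b).** Let the larger mass $m$ be at $0$ and the smaller mass $m'$ at $g$. Take $f=\min\{x^2,(g-x)^2/(g-1)^2\}$, whose two branches meet at $x=1$. Then $\Delta f(0,x)=-2\lambda x^2$ for $x\le1$, and $\Delta f(x,g)<0$ for $1\le x<g$. On $[g-1,1]$ we have $\Delta f(x,g)\le g^2$, and $m'g^2<2\lambda m(g-1)^2$ by assumption.

### 5.2 Proof of Theorem 2

Fix a small $\eta>0$, and call an agent an *outlier* if it is farther than $\eta$ from every $c_i$. An interaction without outliers does not increase the sum of $f$, by convexity.

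By (17) and compactness, there are $\eta'<\eta$ and $\kappa,\gamma>0$ with the following property. Suppose that, for each $i$, the fraction of agents within $\eta'$ of $c_i$ differs from $m_i$ by at most $\kappa$. Then the expected change of $\sum_l f(x_l)$ in one step is at most $-\gamma$ times the probability that the step selects an outlier. Pairs of outliers are covered by taking $\kappa$ small.

Start counting at step $\lfloor NT/2\rfloor$. As long as the condition on fractions holds,

$$X=\frac1N\sum_lf(x_l)+\frac\gamma N\,\#\{\text{steps so far that selected an outlier}\}$$

is a nonnegative supermartingale.

The fraction of agents farther than $\eta'$ from all the $c_i$ is at most $X/\eta'^2$. The fraction within $\eta$ of a given $c_i$ has changed by at most $2X/\gamma$. So, if the initial fractions are close enough to the $m_i$, the condition cannot fail before $X$ exceeds some fixed $\kappa'>0$.

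When $N\to\infty$ and then $T\to\infty$, the initial fractions tend to the $m_i$ and the initial value of $X$ tends to 0, in probability. By the maximal inequality for supermartingales, the condition then holds forever with probability tending to one.

On that event there is a final cluster within $\eta$ of each $c_i$, with relative size within $K\kappa$ of $m_i$. There is no other final cluster, since for small $\eta$ every opinion is at distance less than 1 from one of these. As $\eta$ and $\kappa$ can be taken arbitrarily small, Theorem 2 follows. ∎

### 5.3 Optimality of the lower bound

The same computation applies to (1), where $X$ becomes a non-increasing function of time. Any $\rho_0$ close enough to a robust configuration therefore produces the same number of clusters.

Return to the original units. Suppose that $1/(2d)$ is not an integer, and let $K=\lceil1/(2d)\rceil$. Place $K$ equal masses symmetrically about $1/2$, with a spacing slightly below $2d$. This configuration lies in $[0,1]$ and is robust by (a). Any positive density close enough to it yields exactly $K$ clusters.

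## 6 Conclusion

In a large, completely mixed population, the 1/2d rule is an exact lower bound on the number of clusters.

- Neighbouring clusters are more than $d$ and at most $2d$ apart. Their number lies between $\lceil1/(2d)\rceil$ and the known upper bound $\lceil1/d\rceil$.
- The lower bound holds for every convergence parameter and every initial density of full support, and it is optimal in this class.
- For uniform initial opinions, the threshold for complete consensus is $1/2$.

Two questions remain open.

- Theorem 1 counts all clusters of positive mass, including the small ones found by Ben-Naim *et al.* (2003). It does not show that the *large* clusters alone number about $1/(2d)$.
- Theorem 2 assumes robustness, which we have not proved for uniform opinions at every $d$. The bulk pattern reported by Ben-Naim *et al.* for $\mu=1/2$, with gaps near $1.08d$ and mass ratios of order $10^{-4}$, satisfies condition (b) by a wide margin.
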